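\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
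\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[The dynamical Thouless formula]{A necessary and sufficient condition for the dynamical Thouless formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezerra, Cai, Duarte, Freijo and Klein proved a Thouless formula for winding affine families $A+tB$ of continuous two-dimensional cocycles, assuming that $B$ has a dominated splitting. We prove it for measurable conformally symplectic cocycles of any dimension, as soon as its constant term is finite, and we show that winding is then also necessary. If the constant is $-\infty$, a renormalized formula holds. For polynomial families with finite constant we determine exactly when the formula is valid and compute the mass of its defect. The proofs rest on an inequality that needs no monotonicity: in every analytic family, the variation of the fibered rotation number is dominated by the Riesz measure of the Lyapunov exponent.
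\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements}\label{intro}

The Thouless formula identifies the Lyapunov exponent of an ergodic Schr\"odinger operator with the logarithmic potential of its density of states. Let $T$ be an ergodic transformation of a probability space $(X,\mu)$ and let $v\colon X\to\R$ be bounded and measurable. The equation $-\psi_{n+1}-\psi_{n-1}+v(T^nx)\psi_n=E\psi_n$ is solved by iterating the cocycle
\[
A_E(x)=\begin{pmatrix} v(x)-E&-1\\ 1&0\end{pmatrix},
\]
and the formula states that its top Lyapunov exponent is the integral of $\log|E-s|$ against the density of states measure. It appears in \cite{Th} and was proved rigorously by Avron and Simon \cite{AS} and by Craig and Simon \cite{CrS1}. Versions for strips, long-range operators and block Jacobi matrices are due to Craig and Simon \cite{CrS2}, Kotani and Simon \cite{KS}, Haro and Puig \cite{HP}, and Chapman and Stolz \cite{ChS}.

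Up to normalization, the integrated density of states is the fibered rotation number $\rho$ of the cocycle; see \cite{JM,He}, and \cite{LW} for strips. Both sides of the formula therefore make sense without an operator. Bezerra, Cai, Duarte, Freijo and Klein \cite[Theorem 1.1]{BCDFK} proved that
\begin{equation}\label{old}
L_1(A+zB)=L_1(B)+\int_\R\log|z-s|\,d\rho(s),\qquad z\in\C,
\end{equation}
for continuous $\GL_2^+(\R)$ cocycles $A+tB$ over a compact base. They assume that the family is winding, that it is uniformly invertible on a complex strip, and that $B$ has a dominated splitting. They suggest that domination might be weakened to $L_1(B)>L_2(B)$, and they propose extensions to polynomial or more general families and to symplectic cocycles.

In this paper we remove the domination hypothesis, carry out the polynomial and symplectic extensions, and prove the converse.

\subsection{The main assumptions}

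Let $T$ be an ergodic measure preserving transformation of a probability space $(X,\mu)$. It need not be invertible, and $X$ carries no topology. Fix $d\ge1$ and put
\[
J=\begin{pmatrix}0&I_d\\-I_d&0\end{pmatrix},\qquad
\G=\{M\in\GL_{2d}(\C)\colon M^*JM=cJ\text{ for some }c>0\}.
\]
This group contains the real symplectic and the Hermitian symplectic groups. For $d=1$ its real elements form $\GL_2^+(\R)$. Let $\Omega\subset\C$ be a domain, symmetric about $\R$, such that $\I=\Omega\cap\R$ is an interval.

\begin{assumption}[Analyticity]\label{a1}
The map $\Omega\times X\ni(z,x)\mapsto A_z(x)\in\Mat_{2d}(\C)$ is holomorphic in $z$ and measurable in $x$, and $A_t(x)\in\G$ for $t\in\I$.
\end{assumption}

Write $A_z^n(x)=A_z(T^{n-1}x)\cdots A_z(x)$. The sum of the $d$ largest Lyapunov exponents is
\[
L(z)=L(A_z)=\lim_{n\to\infty}\ell_n(z),\qquad
\ell_n(z)=\frac1n\int_X\log\norm{\wedge^dA^n_z(x)}\,d\mu(x).
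\]

\begin{assumption}[Integrability]\label{a2}
The function $\log^+\max_{z\in K}\norm{A_z(x)}$ is integrable for every compact $K\subset\Omega$, and $L\not\equiv-\infty$.
\end{assumption}

These two assumptions are in force throughout the paper. The condition $L\not\equiv-\infty$ holds, for instance, if $\log|\det A_t|$ is integrable for one $t\in\I$. The function $L$ is subharmonic, and we denote its Riesz measure by $\nu=\frac1{2\pi}\Delta L$.

For $w=(u,v)\in\C^d\times\C^d$ we use the unitary coordinates $w_\pm=(u\pm iv)/\sqrt2$. The group $\G$ preserves, up to a positive factor, the Hermitian form
\[
q(w)=w^*(iJ)w=|w_+|^2-|w_-|^2 .
\]
Consider the cones $\K_\pm=\{\pm q>0\}$ and the semigroups $\Sg_\pm=\{M\in\Mat_{2d}(\C)\colon M\K_\pm\subset\K_\pm\}$, both of which contain $\G$. The letters $\alpha,\beta,\gamma,\delta$ always denote the blocks of a matrix in the coordinates $(w_+,w_-)$, and we set
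\[
f_+(M)=\det\alpha,\quad f_-(M)=\det\delta\qquad\text{for }M=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.
\]
Neither function vanishes on $\G$. Given a continuous curve $M_\tau$ in $\G$, let $2\pi\,\theta(M;s,t)$ be the increment of the argument of $f_+(M_\tau)/f_-(M_\tau)$ from $\tau=s$ to $\tau=t$. The \emph{fibered rotation number} $\rho\colon\I\to\R$ is defined, up to an additive constant, by the almost sure limit
\begin{equation}\label{defrho}
\rho(t)-\rho(s)=\lim_{n\to\infty}\frac1n\,\theta(A^n(x);s,t).
\end{equation}
Proposition~\ref{rho} shows that the limit exists and that $\rho$ is continuous. For real cocycles with $d=1$ this is the function used in \cite{BCDFK}; see Remark~\ref{same}.

\begin{definition}
The family is \emph{positively winding} if, for almost every $x$ and all $t\in\I$, the form $Q_t(w)=\re\big[(A_t(x)w)^*J\dot A_t(x)w\big]$ is positive semidefinite. It is \emph{Herglotz} if, for almost every $x$, we have $A_z(x)\in\Sg_-$ whenever $\im z>0$ and $A_z(x)\in\Sg_+$ whenever $\im z<0$.
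\end{definition}

For real $2\times2$ matrices and real $w$, $Q_t(w)=A_tw\wedge\dot A_tw$ is the form of \cite{BCDFK}, but we ask for no lower bound on its eigenvalues. Negative winding reduces to positive winding by $t\mapsto-t$. The Herglotz property is a projective version of Potapov's $J$-contractivity \cite{Po}. It is stable under products, and it allows singular matrices off the real axis.

\subsection{Statements}

Our first result concerns affine families, for which $\Omega=\C$.

\begin{theorem}\label{affine}
Let $A_z=A+zB$.
\begin{enumerate}
\item If $L(B)>-\infty$, then the formula
\begin{equation}\label{TF}
L(z)=L(B)+\int_\R\log|z-s|\,d\rho(s),\qquad z\in\C,
\end{equation}
holds if and only if the family is positively winding.
\item For every positively winding family, $d\rho$ is a positive measure of mass at most $d$, and
\begin{equation}\label{RTF}
L(z)=L(i)+\int_\R\log\frac{|z-s|}{|i-s|}\,d\rho(s),\qquad z\in\C .
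\end{equation}
Moreover, $L(B)>-\infty$ if and only if $d\rho(\R)=d$ and $\int\log^+|s|\,d\rho(s)<\infty$.
\end{enumerate}
\end{theorem}

Thus \eqref{old} needs neither domination nor a gap between the exponents of $B$. The support of $d\rho$ may be unbounded.

Consider next a \emph{polynomial family} $A_z(x)=\sum_{j=0}^m z^jC_j(x)$. Let $k(x)\le md$ be the degree of $z\mapsto\wedge^dA_z(x)$, let $P(x)$ be its leading coefficient, and put $\kappa=\int k\,d\mu$. Denote by $L_1(P)$ the top exponent of the cocycle $P$. If $L(C_m)>-\infty$, then $\kappa=md$ and $L_1(P)=L(C_m)$. Define the \emph{index}
\begin{equation}\label{index}
N(x)=\#\{\im z>0\colon f_-(A_z(x))=0\}+\#\{\im z<0\colon f_+(A_z(x))=0\},
\end{equation}
where zeros are counted with multiplicity. It involves no iteration of the cocycle.

\begin{theorem}\label{poly}
Let $A_z$ be a polynomial family.
\begin{enumerate}
\item If it is Herglotz, then $d\rho$ is a positive measure of mass at most $\kappa$ and \eqref{RTF} holds. Moreover, $L_1(P)>-\infty$ if and only if $d\rho(\R)=\kappa$ and $\int\log^+|s|\,d\rho(s)<\infty$.
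\item If $L_1(P)>-\infty$, then $\eta=\nu-d\rho$ is a positive measure of total mass $\int N\,d\mu$, and for $z\notin\R$,
\begin{equation}\label{defect}
L(z)=L_1(P)+\int_\R\log|z-s|\,d\rho(s)+\int_\C\log|z-w|\,d\eta(w).
\end{equation}
\item If $L_1(P)>-\infty$, the following are equivalent:
\begin{enumerate}
\item $L(z)=L_1(P)+\int_\R\log|z-s|\,d\rho(s)$ for all $z\in\C$;
\item $\rho(+\infty)-\rho(-\infty)=\kappa$;
\item the family is Herglotz.
\end{enumerate}
\end{enumerate}
\end{theorem}

The signed measure $d\rho$ in this statement exists by the next theorem, whose first part assumes no monotonicity.

\begin{theorem}\label{analytic}
For every family satisfying Assumptions~\ref{a1} and~\ref{a2}:
\begin{enumerate}
\item $\rho$ has locally bounded variation, and $|d\rho|\le\nu|_\I$;
\item if some iterate $A^{n_0}$ is Herglotz, then $\nu=d\rho$ on $\Omega$.
\end{enumerate}
\end{theorem}

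\begin{corollary}\label{regularity}
If $L|_\I$ is locally $a$-H\"older continuous, with $0<a<1$, then so is $\rho$. If $L|_\I$ is locally bounded below, then $\rho$ is locally log-H\"older continuous.
\end{corollary}

The transfer of H\"older continuity was obtained in \cite[Proposition 1.1]{BCDFK}, through a lemma of Goldstein and Schlag \cite{GS}, under all the hypotheses of \eqref{old}. For real cocycles with $d=1$, Gorodetski and Kleptsyn \cite{GK} proved log-H\"older continuity by another method, which also covers smooth circle cocycles. See \cite{DGK} for H\"older continuity in the random case.

A winding family of higher degree need not satisfy the global formula, since part of $\nu$ may lie off the real axis (Example~\ref{cubic}). One may still hope for the local formula $\nu|_\I=d\rho$. This is false in general.

\begin{theorem}\label{local}
\begin{enumerate}
\item Let $T$ be a minimal homeomorphism of a compact metric space, and let $A$ be continuous on $\Omega\times X$, with $A_t(x)\in\GL_2^+(\R)$ for $t\in\I$. If the family is positively winding, then $\nu|_\I=d\rho$.
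\item There is a positively winding cubic family in $\mathrm{Sp}(6,\R)$, over a one-point base, for which $\nu=3\,d\rho\neq0$.
\end{enumerate}
\end{theorem}

We do not know whether (1) holds over every ergodic base, or in $\mathrm{Sp}(4,\R)$.

Several ingredients of the proofs are known. On a region where the cocycle preserves a disc, the Lyapunov exponent and the rotation number are conjugate harmonic functions. This idea goes back to Johnson and Moser \cite{JM}. It was developed for monotonic families by Avila and Krikorian \cite{AK}, and in higher dimension by Sadel \cite{Sa} and Xu \cite{Xu}; see also \cite{LXZ} on monotonic Hermitian symplectic cocycles. Theorem~\ref{analytic}(2) is a form of this idea without uniformity or invertibility. The constant in \eqref{TF} is found by Herman's subharmonicity argument \cite{He}. The approximation of $\nu$ by averaged zero sets is used by Deroin and Dujardin \cite{DD} for random products. The almost additivity of $\theta$ is classical; see \cite{Ru,Xu,LW}. To our knowledge, the inequality of Theorem~\ref{analytic}(1), the mass of the defect, the converse statements and Theorem~\ref{local} are new, as is the validity of \eqref{TF} in this generality.

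Section~\ref{winding} relates winding to the zeros of certain determinants and constructs $\rho$. Section~\ref{proofs} proves Theorems~\ref{analytic} and~\ref{poly}. Section~\ref{affinesec} proves Theorem~\ref{affine} and gives examples. Section~\ref{applications} proves Corollary~\ref{regularity} and Theorem~\ref{local}. The linear algebra is collected in Section~\ref{appendix}. Standard facts on subharmonic functions can be found in \cite{Ra}.

\section{The winding property}\label{winding}

\subsection{General properties}

Let $\mathcal D$ be the set of $d\times d$ matrices $\Gamma$ with $\norm\Gamma\le1$ and $\det(I+\Gamma)\ne0$. The eigenvalues of $I+\Gamma$ then have positive real part. Adding their principal arguments, we see that
\begin{equation}\label{arg}
\arg\det(I+\Gamma)\text{ has a continuous determination on }\mathcal D\text{ with values in }\Big[-\frac{d\pi}2,\frac{d\pi}2\Big].
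\end{equation}

\begin{lemma}\label{additive}
For continuous curves $M,M'$ in $\G$,
\[
|\theta(M'M;s,t)-\theta(M';s,t)-\theta(M;s,t)|\le d .
\]
\end{lemma}

\begin{proof}
Block multiplication gives
\begin{equation}\label{product}
f_\pm(M'M)=f_\pm(M')\,f_\pm(M)\,\det(I+\Gamma_\pm),
\end{equation}
where $\Gamma_+=\alpha'^{-1}\beta'\gamma\alpha^{-1}$ and $\Gamma_-=\delta'^{-1}\gamma'\beta\delta^{-1}$. By Lemma~\ref{cones}, $\norm{\Gamma_\pm}<1$. By \eqref{arg}, the argument of each $\det(I+\Gamma_\pm)$ changes by at most $d\pi$.
\end{proof}

\begin{remark}\label{same}
If $d=1$ and $M$ is real, then $\delta=\bar\alpha$, so $\pi\theta$ is the increment of $\arg\alpha$. For real $w\neq 0$ we have $(Mw)_+=\alpha w_++\beta\,\overline{w_+}$ with $|\beta|<|\alpha|$. Hence $\pi\theta$ differs by at most $\pi$ from the angle swept by the vector $M_\tau w$, and \eqref{defrho} agrees with the definition in \cite{BCDFK}.
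\end{remark}

For $d\times d$ matrices $W,Z$ put
\[
F_M(W,Z)=\det(W\alpha Z+W\beta+\gamma Z+\delta).
\]
If $\gamma Z+\delta$ is invertible, write $M\cdot Z=(\alpha Z+\beta)(\gamma Z+\delta)^{-1}$. Then
\begin{equation}\label{factor}
F_M(W,Z)=\det\big(I+W(M\cdot Z)\big)\,\det(\gamma Z+\delta).
\end{equation}
The next lemma shows that winding, in either direction, forces real zeros.

\begin{lemma}\label{zeros}
Let $M$ be an analytic curve in $\G$ defined near $[s,t]$, and let $W,Z$ be unitary. If $\tau\mapsto F_{M_\tau}(W,Z)$ is not identically zero, then it has at least $|\theta(M;s,t)|-2d$ zeros in $[s,t]$, counted with multiplicity.
\end{lemma}

\begin{proof}
By Lemma~\ref{cones}, $U_\tau=W(M_\tau\cdot Z)$ is defined and unitary. By \eqref{factor}, the order of vanishing at $\tau$ is at least $\dim\ker(I+U_\tau)$. Write the eigenvalues of $U_\tau$ as $e^{i\psi_j(\tau)}$ with continuous $\psi_1,\dots,\psi_d$. Each $\psi_j$ meets $\pi+2\pi\Z$ at least $|\psi_j(t)-\psi_j(s)|/2\pi-1$ times. So there are at least $|\Psi|/2\pi-d$ zeros, where $\Psi$ is the increment of $\arg\det U_\tau$. Finally,
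\[
\det U_\tau=\det(WZ)\,\frac{f_+(M_\tau)}{f_-(M_\tau)}\,
\frac{\det(I+\alpha^{-1}\beta Z^{-1})}{\det(I+\delta^{-1}\gamma Z)},
\]
so Lemma~\ref{cones} and \eqref{arg} give $|\Psi-2\pi\theta(M;s,t)|\le2d\pi$.
\end{proof}

\subsection{The fibered rotation number}

Each $\ell_n$ is subharmonic. By subadditivity, $\ell_{2^jn_0}$ decreases to $L$ as $j\to\infty$, for any $n_0\ge1$. Since $L\not\equiv-\infty$, all these functions are locally integrable and
\begin{equation}\label{L1conv}
\ell_{2^jn_0}\longrightarrow L\quad\text{in }L^1_{\rm loc}(\Omega).
\end{equation}

Let $\Theta\colon\T^p\to U(d)\times U(d)$ be the map of Lemma~\ref{norms}, and let $d\phi$ be the Haar probability on $\T^p$. Define
\[
g_{n,x,\phi}(z)=F_{A^n_z(x)}(\Theta(\phi)),\qquad
u_n(z)=\frac1n\iint\log|g_{n,x,\phi}(z)|\,d\phi\,d\mu(x).
\]
By that lemma,
\begin{equation}\label{un}
|u_n-\ell_n|\le C/n .
\end{equation}
On each compact $K\subset\Omega$, the function $\log|g_{n,x,\phi}(z)|$ is bounded above by an integrable function of $x$. By \eqref{un} it is therefore integrable on $K\times X\times\T^p$. In particular $g_{n,x,\phi}\not\equiv0$ for almost every $(x,\phi)$. Fubini's theorem shows that the Radon measure $\nu_n=\frac1{2\pi}\Delta u_n$ is the average of the normalized zero counting measures:
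\begin{equation}\label{nun}
\nu_n(K)=\frac1n\iint\#\{z\in K\colon g_{n,x,\phi}(z)=0\}\,d\phi\,d\mu(x).
\end{equation}
Write $\theta_n(x;s,t)=\theta(A^n(x);s,t)$. Lemma~\ref{zeros} and \eqref{nun} give, for $[s,t]\subset\I$,
\begin{equation}\label{key}
\frac1n\int_X\max_{\tau\in[s,t]}|\theta_n(x;s,\tau)|\,d\mu(x)\le\nu_n([s,t])+\frac{2d}n<\infty .
\end{equation}

\begin{proposition}\label{rho}
The limit \eqref{defrho} exists almost surely and is independent of $x$. The function $\rho$ is continuous, and for all $n\geq 1$ and $s,t\in\I$,
\begin{equation}\label{rate}
\Big|\rho(t)-\rho(s)-\frac1n\int_X\theta_n(x;s,t)\,d\mu(x)\Big|\le\frac dn .
\end{equation}
\end{proposition}

\begin{proof}
The functions $\theta_n(\cdot\,;s,t)$ are integrable by \eqref{key}. By Lemma~\ref{additive}, $\theta_n+d$ is subadditive and $\theta_n-d$ is superadditive. Kingman's theorem gives the limit. It equals both $\inf_n\frac1n\int(\theta_n+d)\,d\mu$ and $\sup_n\frac1n\int(\theta_n-d)\,d\mu$, which proves \eqref{rate}. The integral in \eqref{rate} is continuous in $t$ by \eqref{key} and dominated convergence. Hence $\rho$ is a uniform limit of continuous functions.
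\end{proof}

\subsection{Polynomial curves}

Let $M_z$ be a matrix polynomial with $M_t\in\G$ for all real $t$. Denote by $k(M)$ the degree of $\wedge^dM_z$, and define $N(M)$ as in \eqref{index}.

\begin{lemma}\label{degree}
For such curves $M$ and $M'$:
\begin{enumerate}
\item $|\theta(M;s,t)|\le k(M)$ for all $s,t$, and $\theta(M;-\infty,+\infty)=k(M)-N(M)$;
\item if $k(M'M)=k(M')+k(M)$, then
\[
\theta(M'M;-\infty,+\infty)=\theta(M';-\infty,+\infty)+\theta(M;-\infty,+\infty);
\]
\item $N(M)=0$ if and only if $M$ is Herglotz.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{norms}, $|f_\pm(M_t)|$ is comparable to $\norm{\wedge^dM_t}$ on $\R$. So both polynomials $f_\pm(M_z)$ have degree exactly $k=k(M)$ and no real zeros. Along $\R$, the function $\arg(t-w)$ is monotone, with total increment $\pi$ if $\im w>0$ and $-\pi$ if $\im w<0$. This gives the bound. Let $N_+$ count the zeros of $f_+$ below the axis and $N_-$ those of $f_-$ above it. The total increments of $\arg f_+$ and $\arg f_-$ are $\pi(k-2N_+)$ and $-\pi(k-2N_-)$, and the identity follows.

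(2) The matrices $\Gamma_\pm(t)$ in \eqref{product} are rational in $t$ and have norm less than $1$ on $\R$. Each therefore has the same limit at $+\infty$ and $-\infty$, of norm at most $1$. By \eqref{product} and the hypothesis on degrees, $\det(I+\Gamma_\pm)$ has a nonzero limit. Thus $\Gamma_\pm$ are closed loops in $\mathcal D$, and by \eqref{arg} they contribute nothing to the increments.

(3) If $M$ is Herglotz, then $N(M)=0$ by Lemma~\ref{cones}. Conversely, suppose that $N(M)=0$. We use the following fact. A rational matrix function with no poles in $\{\im z\ge0\}$ and of norm less than $1$ on $\R$ is bounded at infinity, so it is the Poisson integral of its boundary values. It therefore has norm less than $1$ in the upper half plane.

Since $\delta$ is invertible for $\im z\ge0$, this fact applies to $\delta^{-1}\gamma$. Hence, for $\norm Z<1$, the matrix $\gamma Z+\delta$ is invertible for $\im z\ge0$. The fact then applies to $M_z\cdot Z$ and gives $\norm{M_z\cdot Z}<1$. Every $w\in\K_-$ has the form $(Zw_-,w_-)$ with $\norm Z<1$. Its image is $((M_z\cdot Z)\xi,\xi)$ with $\xi=(\gamma Z+\delta)w_-\ne0$, which lies in $\K_-$. So $M_z\in\Sg_-$ for $\im z>0$. The lower half plane is symmetric.
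\end{proof}

Part (3) is a matrix version of the Hermite--Biehler argument.

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{analytic}]
(1) By \eqref{key} and \eqref{rate},
\[
|\rho(t)-\rho(s)|\le\nu_n([s,t])+3d/n .
\]
By \eqref{L1conv} and \eqref{un}, $\nu_{2^j}\to\nu$ vaguely, so $\limsup_j\nu_{2^j}(K)\le\nu(K)$ for compact $K$. Hence $|\rho(t)-\rho(s)|\le\nu([s,t])$. Since $\rho$ is continuous, we may shrink the interval and replace $[s,t]$ by $(s,t)$. Summing over partitions shows that the variation of $\rho$ on any open interval is at most the $\nu$-measure of that interval. This proves (1).

(2) Let $n=2^jn_0$, so that $A^n$ is Herglotz. For almost every $x$ define
\[
h_n(z,x)=\begin{cases}\log|f_-(A^n_z(x))|,&\im z\ge0,\\ \log|f_+(A^n_z(x))|,&\im z\le0.\end{cases}
\]
By Lemma~\ref{cones}, the two expressions agree on $\I$, and each is harmonic near its closed half of $\Omega$. So the Laplacian of $h_n$ is carried by $\I$, with density the jump of the normal derivative. Write $z=t+iy$ and fix $t_0\in\I$. By the Cauchy--Riemann equations, this jump is
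\[
\partial_y\log|f_-|-\partial_y\log|f_+|=\partial_t\arg f_+-\partial_t\arg f_-=2\pi\,\partial_t\theta_n(x;t_0,t).
\]
Thus, for $\varphi\in C_c^\infty(\Omega)$,
\[
\frac1{2\pi}\int_\Omega h_n(z,x)\,\Delta\varphi(z)\,dt\,dy=-\int_\I\theta_n(x;t_0,t)\,\partial_t\varphi(t)\,dt .
\]
By Lemma~\ref{norms}, $h_n$ differs from $\log\norm{\wedge^dA_z^n(x)}$ by at most a constant depending on $d$. Together with \eqref{key}, this allows us to integrate in $x$. Divide by $n$ and let $j\to\infty$. By \eqref{L1conv} and \eqref{rate} we obtain
$\int\varphi\,d\nu=-\int_\I\rho\,\partial_t\varphi\,dt=\int_\I\varphi\,d\rho$.
\end{proof}

To pass from $\nu$ to $L$ we need the behavior at infinity.

\begin{lemma}\label{potential}
For a polynomial family, $\nu(\C)\le\kappa$, and there is $b\in\R$ such that
\begin{equation}\label{riesz}
L(z)=b+\int_\C\log\frac{|z-w|}{\max(1,|w|)}\,d\nu(w),\qquad z\in\C .
\end{equation}
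Moreover, $L_1(P)>-\infty$ if and only if $\nu(\C)=\kappa$ and $\int\log^+|w|\,d\nu<\infty$. In that case
\begin{equation}\label{riesz2}
L(z)=L_1(P)+\int_\C\log|z-w|\,d\nu(w),\qquad z\in\C.
\end{equation}
\end{lemma}

\begin{proof}
The cocycle $\zeta^{k(x)}\wedge^dA_{1/\zeta}(x)$ is polynomial in $\zeta$, with log-integrable coefficients, and equals $P$ at $\zeta=0$. Its top exponent is subharmonic in $\zeta$. It equals $L(1/\zeta)+\kappa\log|\zeta|$ for $\zeta\ne0$ and $L_1(P)$ for $\zeta=0$. A subharmonic function is locally bounded above, and its value at a point is the limit of its means over small circles. Hence, if $b(r)$ is the mean of $L$ over $\{|z|=r\}$,
\begin{equation}\label{infinity}
L(z)\le\kappa\log^+|z|+C,\qquad L_1(P)=\lim_{r\to\infty}\big(b(r)-\kappa\log r\big).
\end{equation}
For $r\ge1$, Jensen's formula gives
\begin{equation}\label{jensen}
b(r)-b(1)=\int\log\frac{\max(r,|w|)}{\max(1,|w|)}\,d\nu(w).
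\end{equation}
Dividing by $\log r$ and using Fatou's lemma and \eqref{infinity}, we get $\nu(\C)\le\kappa$.

Let $U(z)$ be the integral in \eqref{riesz}. Then $U(z)\le\kappa\log(1+|z|)$, and the mean of $U$ over $\{|z|=r\}$ is $b(r)-b(1)\ge0$ for $r\ge1$. So $U$ is subharmonic with Riesz measure $\nu$, and $L=U+h$ with $h$ harmonic on $\C$. Both $L$ and $U$ are at most $O(\log r)$ on that circle, and their means are bounded below. Hence the mean of $|h|$ is $O(\log r)$, so $h$ is constant. Its value is $b=b(1)$, and \eqref{riesz} follows.

Finally, \eqref{jensen} can be written as
\[
b(r)-\kappa\log r=b-\big(\kappa-\nu(\C)\big)\log r-\int\min(\log^+|w|,\log r)\,d\nu(w).
\]
Let $r\to\infty$ and use \eqref{infinity}. The limit is finite exactly under the two stated conditions, and then $L_1(P)=b-\int\log^+|w|\,d\nu$. This turns \eqref{riesz} into \eqref{riesz2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
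(1) By Theorem~\ref{analytic}(2), $\nu=d\rho$. At $z=i$ the integrand of \eqref{riesz} is bounded on $\R$, so $L(i)$ is finite. Subtracting this value gives \eqref{RTF}. The other assertions are contained in Lemma~\ref{potential}.

(2) By Theorem~\ref{analytic}(1), $\eta\ge0$ and $|d\rho|\le\nu$. So \eqref{riesz2} gives \eqref{defect}, and the limits $\rho(\pm\infty)$ exist.

Since $L_1(P)>-\infty$, almost surely all the products $P(T^{n-1}x)\cdots P(x)$ are nonzero. Hence $k(A^n(x))=\sum_{j<n}k(T^jx)$. By Lemma~\ref{degree}(1),(2) and induction,
\[
\theta_n(x;-\infty,+\infty)=\sum_{j<n}(k-N)(T^jx).
\]
Since $|\theta_n|\le nmd$, we may let $s\to-\infty$ and $t\to+\infty$ in \eqref{rate}. Letting then $n\to\infty$ gives
\begin{equation}\label{total}
\rho(+\infty)-\rho(-\infty)=\kappa-\int N\,d\mu .
\end{equation}
As $\nu(\C)=\kappa$, the mass of $\eta$ is $\int N\,d\mu$.

(3) If (a) holds, taking Laplacians gives $d\rho=\nu$, whose mass is $\kappa$. This is (b). If (b) holds, then $N=0$ almost everywhere by \eqref{total}, and Lemma~\ref{degree}(3) gives (c). If (c) holds, then $\nu=d\rho$ and \eqref{riesz2} is (a).
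\end{proof}

\section{Affine families}\label{affinesec}

\subsection{Conditions for winding}

\begin{proposition}\label{equiv}
An affine family is Herglotz if and only if it is positively winding.
\end{proposition}

\begin{proof}
Fix $x$. We have $A_t^*JA_t=c(t)J$, where $c(t)=c_0+c_1t+c_2t^2$ is positive on $\R$ and $B^*JB=c_2J$. In particular $c_2\ge0$. Since $J^*=-J$, the form $Q(w)=\re[(A_tw)^*JBw]$ does not depend on $t$. For $z=t+iy$, expanding $A_z=A_t+iyB$ gives
\begin{equation}\label{identity}
q(A_zw)=\big(c(t)+c_2y^2\big)\,q(w)-2y\,Q(w).
\end{equation}
If $Q\ge0$, the Herglotz property follows at once.

Conversely, assume the Herglotz property. If $c_2=0$, then $c$ is constant. Letting $y\to\pm\infty$ in \eqref{identity} gives $Q\ge0$ on $\K_\mp$, hence everywhere by density.

If $c_2>0$, then $c$ has a zero $z_0$ with $\im z_0>0$. The polynomial identity $A_{\bar z}^*JA_z=c(z)J$ shows that the ranges of $A_{z_0}$ and $A_{\bar z_0}$ are $q$-orthogonal. Since $A_{\bar z_0}\in\Sg_+$, its range contains a $d$-dimensional subspace on which $q$ is positive definite. As $q$ has signature $(d,d)$, it follows that $q\le0$ on the range of $A_{z_0}$. In the same way $q\ge0$ on the range of $A_{\bar z_0}$. By \eqref{identity},
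\[
4\,(\im z_0)\,Q(w)=q(A_{\bar z_0}w)-q(A_{z_0}w)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
If $\wedge^dB\ne0$ almost everywhere, then $P=\wedge^dB$, $\kappa=d$ and $L_1(P)=L(B)$. The theorem then follows from Theorem~\ref{poly} and Proposition~\ref{equiv}. Otherwise $L(B)=-\infty$ and $\kappa<d$. In this case (1) is vacuous. In (2), the same two results give \eqref{RTF} and $d\rho(\R)\le\kappa<d$, so both sides of the last equivalence are false.
\end{proof}

\subsection{Examples}

\begin{example}
Let $B\colon X\to\GL_2^+(\R)$ be any measurable cocycle with $\log^+\norm{B^{\pm1}}$ integrable, and let $A_t=B(J+tI)$. Then $Q(w)=(\det B)|w|^2$, so \eqref{TF} holds. Thus every such cocycle occurs as a leading coefficient, whether or not it is dominated or has distinct exponents.
\end{example}

\begin{example}
Let $V,W,D\colon X\to\Mat_d(\C)$ be measurable, with $V,W$ Hermitian and $D$ invertible. Assume that the norms of $V$, $W$ and $D^{\pm1}$ have integrable $\log^+$. The transfer matrices of a block Jacobi equation with weight $W$ are
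\[
A_t=\begin{pmatrix}V-tW&-I\\ I&0\end{pmatrix}\begin{pmatrix}D^{-1}&0\\0&D^*\end{pmatrix}.
\]
Here $Q(u,v)=(D^{-1}u)^*W(D^{-1}u)$ and $L(B)=\int\log|\det(WD^{-1})|\,d\mu$. If this integral is finite, then \eqref{TF} holds if and only if $W>0$ almost everywhere. For any $W\ge0$, possibly singular, \eqref{RTF} holds.
\end{example}

\begin{example}
The converse statements need the finiteness hypothesis. Let $A_t(x)=\left(\begin{smallmatrix}1&t\,a(x)\\0&1\end{smallmatrix}\right)$, where $a$ is bounded and takes both signs on sets of positive measure. Then $L\equiv0$ and $\rho$ is constant, so \eqref{RTF} holds, but the family is not winding.
\end{example}

\begin{example}\label{cubic}
Proposition~\ref{equiv} fails in higher degree. The family
$\left(\begin{smallmatrix}v(x)-t-t^3&-1\\1&0\end{smallmatrix}\right)$, with $v$ bounded, is positively winding and has $L_1(P)=0$ and $\kappa=3$. It is a monotone reparametrization of a Schr\"odinger family, so $d\rho(\R)=1$. The defect $\eta$ has mass $2$.
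\end{example}

\section{Applications}\label{applications}

\subsection{Regularity of the rotation number}

\begin{proof}[Proof of Corollary~\ref{regularity}]
Let $t$ range over a compact subinterval of $\I$, and fix $R>0$ small enough that the discs $|z-t|\le R$ lie in a compact subset of $\Omega$. All constants below are independent of $t$. By Theorem~\ref{analytic}(1) and Jensen's formula, for $0<r<r'\le R$,
\begin{equation}\label{mass}
|d\rho|([t-r,t+r])\,\log\frac{r'}r\le\max_{|z-t|=r'}L(z)-L(t).
\end{equation}
If $L|_\I$ is locally bounded below, taking $r'=R$ gives log-H\"older continuity.

Suppose that $L|_\I$ is locally $a$-H\"older. The function $h(z)=\re\,(-i(z-t))^a$ is harmonic on the upper half disc of radius $R$ and continuous on its closure. There it satisfies $\cos(\pi a/2)|z-t|^a\le h(z)\le|z-t|^a$. For large $C$ we have $L\le L(t)+Ch$ on the diameter, by the H\"older bound, and on the arc, since $L$ is bounded above. By the maximum principle, $L(z)\le L(t)+C|z-t|^a$ on the half disc. The same holds on the lower half disc. Now take $r'=2r$ in \eqref{mass}.
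\end{proof}

\subsection{Winding families over a minimal base}

\begin{proof}[Proof of Theorem~\ref{local}(1)]
The assertion is local, so we may shrink $\Omega$ until $\det A_z(x)$ has positive real part on $\Omega\times X$. Dividing by its square root changes $L$ by a harmonic function and affects neither $\rho$ nor the winding property. We therefore assume $\det A_z=1$. Then $L\ge0$, so $\nu$ has no atoms, and neither does $d\rho$. It suffices to prove the equality near every $t_0$ outside a discrete subset of $\I$.

Since $\mu$ has full support, winding holds at every $x$. Let $Q^n_t(x)$ be the winding form of $A^n_t(x)$, regarded as a real symmetric matrix. The product rule gives
\begin{equation}\label{chain}
Q^{j+n}_t(x)=Q^j_t(x)+A^j_t(x)^T\,Q^n_t(T^jx)\,A^j_t(x).
\end{equation}
So all these matrices are positive semidefinite. Let $r$ be their maximal rank over all $n,t,x$. If $r=0$, the family does not depend on $t$ and both measures vanish. Otherwise, by analyticity, some $Q^{n_1}_t(x_1)$ has rank $r$ for all $t$ outside a discrete set. Fix $t_0$ outside that set. The rank of $Q^{n_1}_{t_0}(x)$ is $r$ on a neighborhood of $x_1$, and every orbit enters this neighborhood within a bounded time. By \eqref{chain} and compactness, there is $n$ such that $Q^n_t(x)$ has rank $r$ for all $x$ and all $t$ near $t_0$.

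Suppose that $r=2$. Then $Q^n_t(x)$ is uniformly positive definite near $t_0$, and
\[
q(A^n_{t+iy}(x)w)=q(w)-2y\,w^*Q^n_t(x)w+O(y^2|w|^2)
\]
uniformly. Hence $A^n$ is Herglotz on a disc about $t_0$, and Theorem~\ref{analytic}(2) applies.

Suppose that $r=1$. By \eqref{chain}, the line $\ker Q^n_t(x)$ equals $\ker Q^{n+1}_t(x)$, and $A_t(x)$ maps it onto $\ker Q^n_t(Tx)$. The matrix $Q^n_t(x)$ extends holomorphically in $t$. Let $e_z(x)$ be a column of its adjugate that has maximal norm at $z=t_0$. On a small disc about $t_0$, independent of $x$, this vector is holomorphic, real for real $z$, and bounded away from $0$ and $\infty$. By analytic continuation,
\[
A_z(x)e_z(x)=\lambda_z(x)\,e_z(Tx),
\]
where $\lambda_z(x)$ is holomorphic, real for real $z$, and bounded away from $0$ and $\infty$. The cocycle is thus triangular with determinant $1$, and $L=|h|$, where $h(z)=\int\log|\lambda_z|\,d\mu$ is harmonic and $h(\bar z)=h(z)$.

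If $h$ vanishes on the real diameter, then so does $\partial_yh$ by symmetry, and $h\equiv0$. Otherwise the real zeros of $h$ are isolated, and $L$ is harmonic near every other real point. In both cases $\nu$ gives no mass to the diameter. By Theorem~\ref{analytic}(1), neither does $|d\rho|$.
\end{proof}

\subsection{A counterexample in dimension six}

\begin{proof}[Proof of Theorem~\ref{local}(2)]
Put
\[
H=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
V_t=\begin{pmatrix}0&1&0\\1&3t&-\frac32t^2\\0&-\frac32t^2&t^3\end{pmatrix}.
\]
Direct computation gives
\[
\dot V_t=3\,\xi_t\xi_t^T\ \text{ with }\ \xi_t=(0,1,-t)^T,\qquad\det(\lambda I-V_tH)=(\lambda-t)^3 .
\]
Let $V_{t,s}=(1-s)tH+sV_t$ and
\[
M_{t,s}=\begin{pmatrix}-V_{t,s}&-I\\ I&0\end{pmatrix}\begin{pmatrix}H&0\\0&H\end{pmatrix}.
\]
For real $t,s$ both factors are symplectic. The family $A_t=M_{t,1}$ is positively winding, because $Q_t(u,v)=(Hu)^*\dot V_t(Hu)$. We compare it with the free Schr\"odinger family $S_t=\left(\begin{smallmatrix}-t&-1\\1&0\end{smallmatrix}\right)$, whose exponent and rotation number we denote by $L_S$ and $\rho_S$. By Theorem~\ref{affine}, $\frac1{2\pi}\Delta L_S=d\rho_S$ is a probability measure.

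For complex $t,s$, conjugation by $\diag(I,H)$ turns $M_{t,s}$ into $\left(\begin{smallmatrix}-V_{t,s}H&-I\\ I&0\end{smallmatrix}\right)$. The only eigenvalue of $V_{t,s}H=(1-s)tI+sV_tH$ is $t$. So the characteristic polynomial of $M_{t,s}$ is $(\lambda^2+t\lambda+1)^3$, and
\[
L(M_{t,s})=3L_S(t)\qquad\text{for all }t,s\in\C.
\]
In particular $\nu=3\,d\rho_S$.

Fix $t\in\R$. The family $s\mapsto M_{t,s}$ has constant Lyapunov exponent, so its rotation number is constant by Theorem~\ref{analytic}(1). For each $n$, the increments of $\arg(f_+/f_-)(M^n_{t,s})$ around the boundary of a real rectangle $[t_1,t_2]\times[0,1]$ add up to zero. Hence $M_{t,1}$ and $M_{t,0}$ have the same rotation number, up to a constant.

The matrix $H$ has eigenvalues $1,1,-1$. After diagonalizing it orthogonally, $M_{t,0}$ becomes the direct sum of two copies of $S_t$ and one copy of $\diag(1,-1)\,S_t\,\diag(1,-1)$. The last conjugation exchanges $f_+$ and $f_-$, so it reverses the rotation number. Therefore $d\rho=(1+1-1)\,d\rho_S=d\rho_S$.
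\end{proof}

\section{Appendix: linear algebra facts}\label{appendix}

The first lemma is standard; compare \cite{Sa,Xu}. In both lemmas, exchanging $w_+$ and $w_-$ gives the corresponding statements for $\Sg_+$, with $\alpha,\beta,\gamma,\delta$ replaced by $\delta,\gamma,\beta,\alpha$.

\begin{lemma}\label{cones}
\begin{enumerate}
\item If $M\in\Sg_-$ and $\norm Z<1$, then $\gamma Z+\delta$ is invertible and $\norm{M\cdot Z}<1$. Moreover, $\delta$ is invertible, $\norm{\beta\delta^{-1}}<1$ and $\norm{\delta^{-1}\gamma}\le1$.
\item If $M\in\G$, then $\norm{\delta^{-1}\gamma}<1$ and $|f_+(M)|=|f_-(M)|$. For unitary $Z$, the matrix $M\cdot Z$ is defined and unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\xi\ne0$ the vector $(Z\xi,\xi)$ lies in $\K_-$, so $|(\alpha Z+\beta)\xi|<|(\gamma Z+\delta)\xi|$. This proves the first assertion, and $Z=0$ gives the claims on $\delta$ and $\beta\delta^{-1}$. If $\norm{\delta^{-1}\gamma}>1$, some $Z$ of norm less than $1$ would make $I+\delta^{-1}\gamma Z$ singular.

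(2) With $\Sigma=\diag(I,-I)$ we have $M^*\Sigma M=c\Sigma$, hence also $M\Sigma M^*=c\Sigma$. So $\alpha^*\alpha=cI+\gamma^*\gamma$ and $\delta\delta^*=cI+\gamma\gamma^*$, which give the first two claims. For unitary $Z$, the matrix $\gamma Z+\delta$ is then invertible. The form $q$ vanishes on the graph of $Z$, hence on its image, which is the graph of $M\cdot Z$.
\end{proof}

\begin{lemma}\label{norms}
There are a continuous map $\Theta\colon\T^p\to U(d)\times U(d)$ and a constant $C$, depending only on $d$, such that:
\begin{enumerate}
\item for every $M\in\Mat_{2d}(\C)$,
\[
\log\norm{\wedge^dM}-C\le\int_{\T^p}\log|F_M(\Theta(\phi))|\,d\phi\le\log\norm{\wedge^dM}+C;
\]
\item for $M\in\Sg_-$ we have $|f_-(M)|\le\norm{\wedge^dM}\le C|f_-(M)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every unitary matrix is a product of a fixed number of diagonal unitary matrices and rotations in coordinate planes. So there is a surjective $\Theta$ whose entries are trigonometric polynomials.

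By the Cauchy--Binet formula, $F_M(W,Z)$ is the value at $Y=\wedge^dM$ of
\[
\wedge^d\begin{pmatrix}W&I\end{pmatrix}\;Y\;\wedge^d\begin{pmatrix}Z\\ I\end{pmatrix},\qquad Y\in\mathrm{End}(\wedge^d\C^{2d}).
\]
Graphs are dense among $d$-planes, so the vectors $\wedge^d\binom ZI$ span $\wedge^d\C^{2d}$. The same holds for the covectors on the left. Thus this polynomial in $(W,Z)$ determines $Y$. A holomorphic polynomial that vanishes on $U(d)\times U(d)$ vanishes identically. Composition with $\Theta$ therefore gives an injective linear map from $\mathrm{End}(\wedge^d\C^{2d})$ into a finite-dimensional space of trigonometric polynomials. Consequently $\norm{\wedge^dM}$ is comparable both to $\max|F_M\circ\Theta|$ and to the largest coefficient of $F_M\circ\Theta$.

The first comparison gives the upper bound in (1). The lower bound follows from the second and from Mahler's inequality \cite{Ma}: if a polynomial $F$ has degree at most $D$ in each of $p$ variables, then its coefficients have modulus at most $2^{pD}\exp\int_{\T^p}\log|F|\,d\phi$.

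For (2), $f_-(M)$ is an entry of $\wedge^dM$ in an orthonormal basis, which gives the first inequality. If $\norm W\le1$ and $\norm Z<1$, then \eqref{factor} and Lemma~\ref{cones} give
\[
|F_M(W,Z)|=\big|\det(I+W(M\cdot Z))\big|\,|\det\delta|\,\big|\det(I+\delta^{-1}\gamma Z)\big|\le4^d|f_-(M)| .
\]
By continuity this also holds for unitary $W,Z$, and the second inequality follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. Avila and R. Krikorian, \emph{Monotonic cocycles}, Invent. Math. \textbf{202} (2015), 271--331.

\bibitem{AS} J. Avron and B. Simon, \emph{Almost periodic Schr\"odinger operators II. The integrated density of states}, Duke Math. J. \textbf{50} (1983), 369--391.

\bibitem{BCDFK} J. Bezerra, A. Cai, P. Duarte, C. Freijo and S. Klein, \emph{A dynamical Thouless formula}, arXiv:2208.06022.

\bibitem{ChS} J. Chapman and G. Stolz, \emph{Localization for random block operators related to the XY spin chain}, Ann. Henri Poincar\'e \textbf{16} (2015), 405--435.

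\bibitem{CrS1} W. Craig and B. Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. \textbf{50} (1983), 551--560.

\bibitem{CrS2} W. Craig and B. Simon, \emph{Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices}, Comm. Math. Phys. \textbf{90} (1983), 207--218.

\bibitem{DD} B. Deroin and R. Dujardin, \emph{Random walks, Kleinian groups, and bifurcation currents}, Invent. Math. \textbf{190} (2012), 57--118.

\bibitem{DGK} P. Duarte, A. Gorodetski and V. Kleptsyn, \emph{The fibered rotation number}, arXiv:2512.00195.

\bibitem{GS} M. Goldstein and W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001), 155--203.

\bibitem{GK} A. Gorodetski and V. Kleptsyn, \emph{Log H\"older continuity of the rotation number}, arXiv:2410.15462.

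\bibitem{HP} A. Haro and J. Puig, \emph{A Thouless formula and Aubry duality for long-range Schr\"odinger skew-products}, Nonlinearity \textbf{26} (2013), 1163--1187.

\bibitem{He} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. \textbf{58} (1983), 453--502.

\bibitem{JM} R. Johnson and J. Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.

\bibitem{KS} S. Kotani and B. Simon, \emph{Stochastic Schr\"odinger operators and Jacobi matrices on the strip}, Comm. Math. Phys. \textbf{119} (1988), 403--429.

\bibitem{LW} X. Li and L. Wu, \emph{The fibered rotation number for ergodic symplectic cocycles and its applications: I. Gap labelling theorem}, arXiv:2503.19845.

\bibitem{LXZ} X. Li, D. Xu and Q. Zhou, \emph{Monotonicity, global symplectification and the stability of Dry Ten Martini Problem}, arXiv:2601.02222.

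\bibitem{Ma} K. Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. \textbf{37} (1962), 341--344.

\bibitem{Po} V. P. Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Trudy Moskov. Mat. Obshch. \textbf{4} (1955), 125--236.

\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Ru} D. Ruelle, \emph{Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42} (1985), 109--115.

\bibitem{Sa} C. Sadel, \emph{A Herman--Avila--Bochi formula for higher-dimensional pseudo-unitary and Hermitian-symplectic cocycles}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1582--1591.

\bibitem{Th} D. J. Thouless, \emph{A relation between the density of states and range of localization for one dimensional random systems}, J. Phys. C \textbf{5} (1972), 77--81.

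\bibitem{Xu} D. Xu, \emph{Density of positive Lyapunov exponents for symplectic cocycles}, J. Eur. Math. Soc. \textbf{21} (2019), 3143--3190.

\end{thebibliography}

\end{document}
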